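\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\sdp}{\operatorname{sdp}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title{Matching Bounds for Ulam Rank Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Ulam median} problem asks for a ranking of $d$ items that minimizes the total Ulam distance to $k$ given rankings. For every $k$ we define a constant $\alpha_k\le 5/4$, the integrality gap of a semidefinite program, at which lower and upper bounds for this problem meet. By the recent Unique Games Theorem, approximating the optimum within $\alpha_k-\eps$ is NP-hard. On every instance, the optimum can be estimated within $\alpha_k+\eps$ in time $2^{\widetilde O(\sqrt{\OPT})}d^{O(1)}$. When the rankings disagree only in bounded stretches separated by common blocks, an $(\alpha_k+\eps)$-approximate median can be found in polynomial time. The hardness holds for such instances, so $\alpha_k$ is their exact approximation threshold.

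The proofs rest on a lossless correspondence, in both directions, between Ulam median and a family of constraint satisfaction problems. We do not obtain polynomial time on all instances, and we do not determine the numerical value of $\alpha_k$.
\end{abstract}

\section{Introduction}

Voters, search engines and classifiers often produce conflicting rankings of the same items. \emph{Rank aggregation} replaces them by a single ranking that is close to all of them~\cite{DKNS01}. A \emph{median} minimizes the sum of the distances to the inputs, and a \emph{center} minimizes the largest distance. In any metric, the best input is a $2$-approximate median. How much better one can do depends on the metric. The Kendall-tau median, for example, has a polynomial-time approximation scheme~\cite{KS07}.

This paper concerns the \emph{Ulam distance}, which counts how many items must be removed and reinserted to turn one ranking into another. Chakraborty, Das and Krauthgamer~\cite{CDK21} were the first to beat the factor $2$ for the Ulam median, and they solved the case of three inputs exactly. The factor for arbitrarily many inputs was later improved to $1.968$~\cite{CDK23,CDN26}. Fischer et al.~\cite{FGHS25} proved that the problem is NP-hard.

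The closest work to ours is that of Azgor et al.~\cite{ACL26}. They show that the median of four rankings is NP-hard to approximate within $35/34-\eps$. They also sharpen the analysis of~\cite{CDK21} to the factor $1+(\lfloor k/2\rfloor-1)/k$ for fixed $k$, which is $5/4$ for four inputs. Their hardness proof translates a Boolean constraint satisfaction problem (CSP) into permutations by means of local gadgets. They ask for the gap between the two bounds to be narrowed, and they suggest non-Boolean CSPs as a source of stronger hardness. Better gadgets and better rounding may each move one bound, but neither tells us where the process ends.

\begin{center}
\emph{Is there a constant at which reductions and algorithms for the Ulam median meet?}
\end{center}

We identify such a constant for every $k$. The algorithm that attains it runs in polynomial time on a class of instances for which our hardness holds, and in subexponential time in general.

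\subsection{Our results}

The constant $\alpha_k$ is defined in Section~\ref{sec:alpha}. To describe the hard instances, call $\pi_1,\dots,\pi_k$ \emph{anchored} if they are given in the form
\begin{equation}\label{eq:anchored}
\pi_i=s_i^1\,Z_1\,s_i^2\,Z_2\cdots Z_{m-1}\,s_i^m,
\qquad |Z_j|\ge T_j+T_{j+1},
\qquad T_j:=\sum_{i=1}^k|s_i^j|.
\end{equation}
The \emph{anchors} $Z_j$ are the same strings in all inputs. The \emph{width} is $\max_jT_j$. A symbol may lie in different stretches in different inputs, so bounded width places no limit on how far items move.

\begin{theorem}\label{thm:hard}
For every $k\ge2$ and $\eps>0$ with $\alpha_k-\eps\ge1$, there is $T$ such that it is NP-hard to approximate the optimum of Ulam median within $\alpha_k-\eps$ on anchored instances with $k$ inputs and width at most $T$. The same factor is NP-hard for Ulam center with $k$ inputs.
\end{theorem}

The proof is a reduction from Unique Games. It gives NP-hardness through the Unique Games Theorem, which appeared in a recent preprint~\cite{OAI26}. Our other results do not depend on that theorem.

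\begin{theorem}\label{thm:anchored}
For every fixed $k\ge2$, $T$ and $\eps>0$, Ulam median has a polynomial-time $(\alpha_k+\eps)$-approximation algorithm on anchored instances with $k$ inputs and width at most $T$.
\end{theorem}

Thus $\alpha_k$ is the exact approximation threshold for instances of bounded width. The same ratio can be attained without any assumption on the input, at the price of subexponential time.

\begin{theorem}\label{thm:general}
Fix $k\ge2$ and $\eps,\delta>0$. Given any $k$ permutations of $d$ symbols, one can
\begin{enumerate}[label=(\alph*)]
\item compute a number $V$ with $V\le\OPT\le(\alpha_k+\eps)V$ in time $2^{O(\sqrt{\OPT}\log(\OPT+2))}d^{O(1)}$;
\item compute a permutation of cost at most $(\alpha_k+\eps)\OPT$ in time $O(2^{\delta d})$.
\end{enumerate}
\end{theorem}

For four inputs, these running times are out of reach for ratios close to $1$. The reduction of~\cite{ACL26} has linear size. Together with the almost-linear-size hardness of linear equations~\cite{MR10}, it shows that any fixed ratio below $35/34$ requires time $2^{d^{1-o(1)}}$ under the Exponential Time Hypothesis (ETH).

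Theorem~\ref{thm:general}(a) also limits future hardness proofs. Under ETH, a gap reduction that exceeds $\alpha_k$ cannot map 3-SAT instances of size $n$ to permutations of length $O(n^{2-\gamma})$ for any $\gamma>0$.

\begin{proposition}\label{prop:bounds}
We have $\alpha_2=\alpha_3=1$, $\;35/34\le\alpha_4\le9/8$, and $\alpha_k\le5/4$ for all $k$.
\end{proposition}

These results fall short of determining the polynomial-time threshold on all instances. They also leave the value of $\alpha_k$ open for $k\ge4$. The lower bound $35/34$ in Proposition~\ref{prop:bounds} is the constant of~\cite{ACL26}, which we recover as the integrality gap of one instance with sixteen constraints.

\subsection{Technical overview}

\paragraph{Windows.}
Cut each input into consecutive segments, and call the $k$-tuple of $j$th segments the $j$th \emph{window}. We treat each window as a variable whose values are the alignments of its segments. A symbol occurs in at most $k$ windows, but the median can place it in only one of them. It therefore acts as a constraint that pays for the best of its windows. A suitable cutting preserves the optimum exactly.

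\paragraph{From a gap to a reduction.}
Raghavendra~\cite{Rag08} showed that every integrality gap of the basic semidefinite program for a CSP yields Unique Games hardness. His instances use each variable in many constraints, whereas a position of a permutation holds one symbol. We replace the position by a block of symbols, one for each constraint. This gives the median no new freedom, because restricting any alignment to the best symbol of each block yields an alignment of the original window. Anchors then keep the windows apart. Anchor blocks come from~\cite{ACL26}, where one long anchor separates two halves. We use many short ones.

\paragraph{From the relaxation to algorithms.}
For bounded windows we apply the rounding algorithm of Raghavendra and Steurer~\cite{RS09}. For a general instance we enumerate the cuttings. There are $2^{\widetilde O(\sqrt d)}$ cuttings into $O(\sqrt d)$ windows of size $O(\sqrt d)$, and each window has $2^{\widetilde O(\sqrt d)}$ alignments. We can therefore solve all the resulting programs. Their gaps are at most $\alpha_k$, since the hardness proof accepts gap instances with windows of any finite size.

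\section{Preliminaries}

\paragraph{Ulam median.}
For permutations $\sigma,\pi$ of $d$ symbols, the Ulam distance is $\U(\sigma,\pi)=d-\LCS(\sigma,\pi)$, where $\LCS$ is the length of a longest common subsequence. For $\Pi=(\pi_1,\dots,\pi_k)$, put $\cost_\Pi(\sigma)=\sum_i\U(\sigma,\pi_i)$ and $\OPT(\Pi)=\min_\sigma\cost_\Pi(\sigma)$. Throughout, $k\ge2$ is fixed.

\paragraph{Alignments.}
Let $s_1,\dots,s_k$ be strings, none of which repeats a symbol. An \emph{alignment} consists of a linear order on the symbols that occur in them and a set of \emph{matched} occurrences. In each string, the matched occurrences must appear in increasing order. The \emph{score} of a symbol is its number of matched occurrences. Define
\[
c(h):=k-\max\{1,h\}.
\]

\begin{lemma}\label{lem:align}
$\OPT(\Pi)$ is the minimum of $\sum_a c(\operatorname{score}(a))$ over all alignments of $\Pi$. Any alignment yields, in polynomial time, a permutation whose cost is at most this sum.
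\end{lemma}

\begin{proof}
By definition, $\cost_\Pi(\sigma)$ is the minimum of $\sum_a(k-\operatorname{score}(a))$ over alignments with order $\sigma$. A symbol of score $0$ can be moved in the order so that it fits between its neighbouring matched occurrences in $\pi_1$. It can then be matched in $\pi_1$ without affecting any other match.
\end{proof}

\paragraph{CSPs and their relaxation.}
An instance $J$ of a CSP has variables with finite domains and weighted constraints. Each constraint is a cost function of a few variables. We write $\opt(J)$ for the least total weighted cost.

The \emph{basic semidefinite program} has a unit vector $v_0$, a vector $v_{u,x}$ for each variable $u$ and value $x$, and, for each constraint $e$, a distribution $\mu_e$ on assignments to the variables of $e$. For all variables $u,u'$ of $e$, including $u=u'$, it requires
\[
\langle v_{u,x},v_{u',x'}\rangle=\Pr_{\mu_e}[u=x,\ u'=x'],
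\qquad
\langle v_{u,x},v_0\rangle=\Pr_{\mu_e}[u=x].
\]
It minimizes the weighted sum of the expected costs under the $\mu_e$. Its value $\sdp(J)$ is at most $\opt(J)$. The value can be computed to additive error $\eta$ in time polynomial in the size of the program and $1/\eta$.

The next theorem is usually stated for maximization. Our form follows by negating and rescaling the costs.

\begin{theorem}[Raghavendra~\cite{Rag08}; Raghavendra and Steurer~\cite{RS09}]\label{thm:rag}
Fix a finite set $\Gamma$ of cost functions over a finite domain, and fix $\eta>0$. Consider instances with constraints from $\Gamma$ and total weight $1$.
\begin{enumerate}[label=(\alph*)]
\item If some instance has $\sdp\le c_0$ and $\opt\ge s_0$, then it is Unique Games-hard to distinguish instances with $\opt\le c_0+\eta$ from instances with $\opt\ge s_0-\eta$.
\item Let $S(t)=\sup\{\opt(J'):\sdp(J')\le t\}$. A polynomial-time algorithm finds, for every instance $J$, an assignment of cost at most $S(\sdp(J)+\eta)+\eta$.
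\end{enumerate}
\end{theorem}

The Unique Games Theorem~\cite{OAI26} proves Khot's conjecture~\cite{Kho02}: for every $\zeta\in(0,1/2)$, over a suitable fixed alphabet, it is NP-hard to distinguish unique games of value at least $1-\zeta$ from those of value at most $\zeta$. The problem in part (a) is therefore NP-hard.

\section{Ulam Median as a Constraint Satisfaction Problem}

A \emph{window} is a tuple $W=(s_1,\dots,s_k)$ of possibly empty strings, none of which repeats a symbol. Its \emph{size} is $\sum_i|s_i|$. We call its symbols \emph{slots} and its alignments \emph{states}. For a slot $a$, let $I(a)=\{i:a\text{ occurs in }s_i\}$. A window of size $T$ has at most $T!\,2^T$ states.

\paragraph{Window systems.}
A \emph{window system} is a CSP of the following form. Each variable has a window and ranges over the states of that window. A constraint has a positive weight and \emph{ends} $(u_1,a_1),\dots,(u_t,a_t)$. Here $u_1,\dots,u_t$ are distinct variables, $a_j$ is a slot of $u_j$, and the sets $I(a_1),\dots,I(a_t)$ partition $[k]$. The cost of the constraint is
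\[
c\Bigl(\max_{j\in[t]}\ \text{score of $a_j$ in the state of $u_j$}\Bigr).
\]
A slot may be used by any number of constraints. A system is \emph{simple} if all weights equal $1$ and every slot is used exactly once.

\paragraph{Cutting.}
Let $\Pi$ be an instance whose symbols have positive weights. A \emph{cutting} writes each input as $\pi_i=s_i^1\cdots s_i^m$. Its system has the windows $(s_1^j,\dots,s_k^j)$ for $j\in[m]$. Each symbol gives a constraint of the same weight, with one end in each window where the symbol occurs.

Let $J_\Pi$ be the system of the trivial cutting, with $m=1$. For unit weights, Lemma~\ref{lem:align} says that $\opt(J_\Pi)=\OPT(\Pi)$.

\begin{lemma}[Cutting lemma]\label{lem:cut}
Let $\Pi$ be a weighted instance on $d$ symbols.
\begin{enumerate}[label=(\alph*)]
\item An assignment to the system of any cutting yields, in polynomial time, an assignment to $J_\Pi$ of the same cost.
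\item For every integer $T\ge1$, some cutting has at most $kd/T+1$ windows, each of size less than $T+k$, and its system has optimum $\opt(J_\Pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Send each symbol to a window in which its score is largest, and keep only its matches in that window. Order the symbols first by window, and then by the order in that window's state. The segments of each input appear in the order of the windows, so this is an alignment of $\Pi$. Every symbol has its largest score.

(b) We follow the lattice path of an optimal alignment, as in the dynamic program for multiple alignment~\cite{San75}. Start with a pointer at the beginning of each input, and process the symbols in the order of the alignment. For a symbol $a$, consider the inputs in which it is matched. Advance their pointers, one letter of one input per step, until they all face $a$. The letters passed in this way are unmatched. Then pass all matched occurrences of $a$ in a single step. After the last symbol, pass the remaining letters one at a time.

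Make a cut at the current pointers whenever at least $T$ letters have been passed since the previous cut. A step passes at most $k$ letters, which gives the stated size and number of windows.

All matches of a symbol lie in one window. Restricting the alignment to each window therefore gives an assignment of cost $\opt(J_\Pi)$. By (a), no assignment costs less.
\end{proof}

\paragraph{Cloning.}
Let $J$ be a system with integer weights. Its \emph{clone} is the following simple system. Split each constraint of weight $w$ into $w$ constraints of weight $1$. Replace each slot by a block of new slots, one for each constraint that uses it. The block has the same internal order in every string where the slot occurred. Unused slots disappear.

\begin{lemma}[Cloning lemma]\label{lem:clone}
A system and its clone have the same optimum.
\end{lemma}

\begin{proof}
Given a state of an original window, replace each slot by its block, both in the order and in the matches. Every new slot inherits the score of its original.

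Conversely, take a state of a cloned window. In each nonempty block, keep one slot of largest score and delete the others. The slots that remain occur in the same strings, and in the same relative order, as their originals. Adding the unused slots, unmatched, therefore gives a state of the original window. In this state, each slot scores at least as much as every member of its block.

Apply either operation to all variables. No constraint becomes more expensive.
\end{proof}

\paragraph{Anchors.}
Let $J$ be a simple system. Name each slot after the constraint that uses it, and list the windows in any order. For each $i$, concatenate their $i$th strings, placing anchors of fresh symbols between them as in~\eqref{eq:anchored}. The sets $I(a_j)$ of each constraint partition $[k]$, so the results are permutations of one alphabet. We call this instance a \emph{realization} of $J$. Every anchored instance is a realization of the simple system formed by its stretches $s_i^j$.

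\begin{lemma}[Anchor lemma]\label{lem:anchor}
If $\Pi$ is a realization of a simple system $J$, then $\OPT(\Pi)=\opt(J)$. Any assignment to $J$ yields, in polynomial time, a permutation of no greater cost.
\end{lemma}

\begin{proof}
Regard each anchor as an additional window, and match it completely at cost $0$. Lemmas~\ref{lem:cut}(a) and~\ref{lem:align} then give the second assertion, and hence $\OPT(\Pi)\le\opt(J)$.

For the reverse inequality, take an alignment of $\Pi$ with $\sum_a(k-\operatorname{score}(a))=\OPT(\Pi)$. Call $Z_j$ \emph{intact} if one of its symbols, say $z_j$, has score $k$. Otherwise call it \emph{broken}. Call a window \emph{good} if the anchors next to it are intact, and \emph{bad} otherwise. Give each window the state obtained by restricting the alignment to it.

Suppose a symbol $a$ has a match in a good window $j$. Then $a$ lies between $z_{j-1}$ and $z_j$ in the order of the alignment, with the missing bound omitted when $j=1$ or $j=m$. Every matched occurrence of $a$ thus lies between $z_{j-1}$ and $z_j$ in its input. So all matches of $a$ lie in window $j$, and the constraint of $a$ costs at most $k-\operatorname{score}(a)$.

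Every other constraint costs at most $k$. This exceeds $k-\operatorname{score}(a)$ by the number of matches of $a$, and these all lie in bad windows. The total excess is at most
\[
\sum_{j\text{ bad}}T_j
\le\sum_{Z_j\text{ broken}}(T_j+T_{j+1})
\le\sum_{Z_j\text{ broken}}|Z_j|.
\]
Each symbol of a broken anchor contributes at least $1$ to $\OPT(\Pi)$, which pays for the excess. Hence $\opt(J)\le\OPT(\Pi)$.
\end{proof}

\section{The Constant $\alpha_k$}\label{sec:alpha}

Let $\alpha_k$ be the least number such that
\begin{equation}\label{eq:alpha}
\opt(J)\le\alpha_k\cdot\sdp(J)
\end{equation}
for every finite window system $J$ with $k$ strings per window. There is no bound here on the size of the windows.

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
\emph{Upper bounds.}
We use independent rounding, with the estimate familiar from \textsc{Max-SAT}~\cite{GW94}. Give each variable $u$ the state $x$ with probability $\|v_{u,x}\|^2$, independently of the other variables.

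Fix a constraint $e$ whose ends have $|I(a_j)|=n_j$, where $n_1\ge\dots\ge n_t$. Let $M_j\le n_j$ be the score at end $j$. Its distribution is the same under the rounding as under $\mu_e$. The cost of $e$ is the number of levels $h\in\{2,\dots,k\}$ with $\max_jM_j<h$.

Fix a level $h$. Put $\ell=|\{j:n_j\ge h\}|$ and $p=\sum_j\Pr[M_j\ge h]$. If $\ell\le1$, the event $\max_jM_j<h$ has the same probability in both experiments. Otherwise its probability is at least $\max\{0,1-p\}$ under $\mu_e$ and at most $(1-p/\ell)^\ell$ under the rounding. The difference between these bounds is largest at $p=1$. There it equals $(1-1/\ell)^\ell$, which is at most $(\ell-1)/4$.

Summing over the levels, the rounding increases the expected cost of $e$ by at most
\[
\frac14\sum_{j\ge2}(n_j-1)\le\frac{k-n_1}{4}.
\]
The cost of $e$ is always at least $k-n_1$, so $\alpha_k\le5/4$. For $k\le3$ the sum on the left vanishes. For $k=4$ it is nonzero only when $n_1=n_2=2$. The increase is then at most $1/4$ and the cost is at least $2$, so $\alpha_4\le9/8$.

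\smallskip\noindent\emph{Lower bound.}
We use the parity gadget of~\cite[Section~5]{ACL26}. For each $b\in\{0,1\}$, it consists of two permutations $P_b,P_b'$ of eight symbols. Each symbol carries one of the bits $x,y,z$ and a label in $\{0,1\}$. A symbol \emph{agrees} with an assignment to the bits if its bit receives its label. Every assignment agrees with exactly four symbols. Restricted to these four, $P_b$ and $P_b'$ have LCS $3$ if $x\oplus y\oplus z=b$, and LCS $2$ otherwise.

Take the two \emph{parity windows} $(P_b,P_b',\varnothing,\varnothing)$ and, for each bit, a \emph{bit window} $(\varnothing,\varnothing,a_0a_1,a_1a_0)$. Each of the sixteen gadget symbols gives a constraint of weight $1$. One end is the symbol itself. The other is the slot $a_\ell$ in the window of its bit, where $\ell$ is its label. A constraint costs $2$ if some end has score $2$, and $3$ otherwise.

In a bit window, at most one slot has score $2$. Given states for all windows, assign to each bit a value $\ell$ such that $a_\ell$ does not have score $2$. Eight symbols disagree with this assignment. Each of the other eight can reach score $2$ only in its parity window. Exactly one of the two equations holds, so at most $3+2$ of them do. Thus $\opt\ge48-8-5=35$.

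For the relaxation, let $v_0,e_x,e_y,e_z$ be orthonormal. For the bit $x$ and a value $\ell$, choose a state in which $a_{1-\ell}$ has score $2$, and give it the vector $(v_0+(-1)^\ell e_x)/2$. Treat $y$ and $z$ likewise. In parity window $b$, for each of the four solutions $(x,y,z)$ of its equation, choose a state in which exactly three symbols have score $2$, all of them agreeing with the solution. These states are distinct, since two solutions have at most two agreeing symbols in common. Give such a state the vector
\[
\tfrac14\bigl(v_0+(-1)^xe_x+(-1)^ye_y+(-1)^ze_z\bigr).
\]
All other vectors are zero.

The local distribution of a constraint picks a uniform solution of its equation and gives both windows the corresponding states. Distinct solutions differ in exactly two bits, so their vectors are orthogonal, and each has squared norm $1/4$. The inner product of a parity state with a bit state is $1/4$ if they are consistent, and $0$ otherwise. Hence the solution is feasible. In expectation, $4+3$ constraints of each gadget cost $2$. So $\sdp\le48-14=34$.
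\end{proof}

\section{Hardness of Approximation}

Theorem~\ref{thm:rag} concerns CSPs in which all variables share one domain and any constraint may be applied to any variables. We first put window systems into this form.

Let $\mathcal S$ be a finite set of \emph{sorts}, each equipped with a window. A system is \emph{$\mathcal S$-sorted} if each variable has a sort and uses the window of that sort, and the variables of each constraint have distinct sorts.

\begin{lemma}\label{lem:sorts}
There is a finite set $\Gamma$ of cost functions over a common finite domain with the following property. Every $\Gamma$-instance can be converted into an $\mathcal S$-sorted system, and every $\mathcal S$-sorted system into a $\Gamma$-instance. Both conversions take polynomial time, preserve the weights and the optimum, and do not increase the value of the relaxation. Assignments transfer at equal cost.
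\end{lemma}

\begin{proof}
A value in the common domain is a tuple $\xi=(\xi_s)_{s\in\mathcal S}$ containing one state for each sort. For each possible constraint with ends $(s_1,a_1),\dots,(s_t,a_t)$ on distinct sorts, include in $\Gamma$ the function that evaluates this constraint on component $s_j$ of its $j$th argument.

Given a $\Gamma$-instance, replace each variable $u$ by the variables $(u,s)$ for $s\in\mathcal S$. The ends of a constraint then lie on distinct variables, even if the original constraint repeated an argument. Assignments correspond bijectively. A solution of the relaxation transfers by setting $v_{(u,s),x}=\sum_{\xi:\xi_s=x}v_{u,\xi}$ and taking marginals of the local distributions.

Given a sorted system, keep its variables and enlarge their domains. Only the component of a variable's own sort is ever read. Assignments and solutions of the relaxation transfer by fixing the other components arbitrarily.
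\end{proof}

To bound the width, we use a standard degree reduction by expanders, in the style of~\cite{PY91}. Its proof is in Appendix~\ref{app:degree}.

\begin{lemma}\label{lem:degree}
For every $q$ and $\eta>0$, there are an integer $D$ and a polynomial-time algorithm with the following property. Its input is a system $J$ with $N$ constraints of weight $1$ and at most $q$ states per variable. Its output is a system $J'$ with constraints of weight $1$ in which each variable occurs in $D^k$ constraints, and
\[
\opt(J)-\eta N\le D^{-k}\opt(J')\le\opt(J).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By the definition of $\alpha_k$, there is a system $J_0$ of total weight $1$ whose values $c_0=\sdp(J_0)$ and $s_0=\opt(J_0)$ satisfy $s_0>(\alpha_k-\eps)c_0$. Choose $\eta>0$ such that
\begin{equation}\label{eq:eta}
s_0-3\eta>(\alpha_k-\eps)(c_0+\eta).
\end{equation}
Let $\mathcal S$ be the set of variables of $J_0$, each regarded as a sort. Then $J_0$ is $\mathcal S$-sorted.

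Convert $J_0$ by Lemma~\ref{lem:sorts}, apply Theorem~\ref{thm:rag}(a), and convert the resulting instances back. This shows that, for $\mathcal S$-sorted systems $J$ of total weight $1$, it is NP-hard to distinguish $\opt(J)\le c_0+\eta$ from $\opt(J)\ge s_0-\eta$.

Let $J$ have $n$ constraints, and put $M=\lceil kn/\eta\rceil$. Replace each constraint of weight $w$ by $\lfloor wM\rfloor$ copies of weight $1$. The new system $J_1$ has at most $M$ constraints. Since costs lie in $[0,k]$,
\[
\opt(J)-\eta\le\opt(J_1)/M\le\opt(J).
\]

Apply Lemma~\ref{lem:degree} to $J_1$, and take the clone of the result. Each window of the clone has $D^k$ slots, and hence size at most $T:=kD^k$. This bound is a constant, because $\mathcal S$ and $\eta$ are fixed.

Let $\Pi$ be a realization of the clone with anchors of length $2T$. By Lemmas~\ref{lem:clone} and~\ref{lem:anchor},
\[
\opt(J)-2\eta\le\frac{\OPT(\Pi)}{MD^k}\le\opt(J).
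\]
The middle quantity is at most $c_0+\eta$ in the first case and at least $s_0-3\eta$ in the second. By~\eqref{eq:eta}, an $(\alpha_k-\eps)$-approximation distinguishes the two cases.

Finally, there is a polynomial-time reduction from Ulam median to Ulam center that preserves both $k$ and the optimum~\cite[Section~6]{ACL26}. It adapts a construction of~\cite{BBD09}. Applying it to $\Pi$ proves the statement for the center.
\end{proof}

\section{Algorithms}

Theorem~\ref{thm:rag}(b) has an additive error. To turn it into a multiplicative one, we remove the windows that cost nothing.

\begin{lemma}\label{lem:round}
For fixed $T$ and $\eps>0$, simple systems with windows of size at most $T$ have a polynomial-time $(\alpha_k+\eps)$-approximation algorithm.
\end{lemma}

\begin{proof}
If the $k$ strings of a window are identical, then each of its constraints has only one end, and they can all be given cost $0$. Remove such windows and their constraints. Suppose $m\ge1$ windows and $N\le Tm$ constraints remain.

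A constraint has cost $0$ only if one of its ends has score $k$, and that end is then its only end. So if all constraints at a window have cost $0$, every slot of the window is matched in all $k$ strings, and the strings are identical. Under any assignment, each remaining window therefore meets a constraint of cost at least $1$. A constraint meets at most $k$ windows, so
\begin{equation}\label{eq:lower}
\opt\ge m/k\ge N/(kT).
\end{equation}

Each variable shares constraints with fewer than $kT$ others. Color the variables greedily with $kT$ colors, so that the variables of each constraint have distinct colors. Let a sort be a color together with a window of size at most $T$, taken up to renaming of slots. This is a fixed finite set of sorts, and our system is sorted.

Let $\Gamma$ be given by Lemma~\ref{lem:sorts}. That lemma and~\eqref{eq:alpha} show that every $\Gamma$-instance satisfies $\opt\le\alpha_k\sdp$. Hence $S(t)\le\alpha_kt$ in Theorem~\ref{thm:rag}(b). Applying that theorem with weights $1/N$ gives an assignment of total cost at most
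\[
\alpha_k(\opt+\eta N)+\eta N\le\alpha_k\opt+3\eta N.
\]
Take $\eta=\eps/(3kT)$ and use~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchored}]
Apply Lemma~\ref{lem:round} to the simple system realized by the instance. Convert the assignment into a permutation by Lemma~\ref{lem:anchor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If all inputs are equal, both tasks are trivial. So assume $\OPT\ge1$. We may also assume $\eps\le1$.

(a) Split $\pi_1$ between two consecutive symbols $a,b$ whenever $ab$ fails to be a substring of some input. This gives $r$ blocks, each of which is a substring of every input. One move destroys at most three adjacent pairs. For an optimal median $\sigma$, it follows that
\[
r-1\le3\sum_{i\ge2}\U(\pi_1,\pi_i)
\le3\sum_{i\ge2}\bigl(\U(\pi_1,\sigma)+\U(\sigma,\pi_i)\bigr)
\le3k\OPT.
\]

Contract each block to one symbol whose weight is the length of the block, and call the result $\Pi'$. The clone of $J_{\Pi'}$ is $J_\Pi$. By Lemma~\ref{lem:clone}, $\opt(J_{\Pi'})=\OPT$.

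Put $T=\lceil\sqrt r\rceil$. Enumerate all cuttings of $\Pi'$ into at most $kr/T+1$ windows of size less than $T+k$. A cutting is specified by $O(\sqrt r)$ positions, so there are $2^{O(\sqrt r\log r)}$ of them. Each window has at most $(T+k)!\,2^{T+k}$ states, and each constraint involves at most $k$ windows. Every resulting relaxation thus has size $2^{O(\sqrt r\log r)}$, with weights at most $d$.

Let $V^*$ be the least value among these relaxations. Lemma~\ref{lem:cut}(b) gives $V^*\le\OPT$. By Lemma~\ref{lem:cut}(a) and~\eqref{eq:alpha}, the system $J$ of every cutting satisfies
\[
\OPT\le\opt(J)\le\alpha_k\sdp(J).
\]
Hence $\OPT\le\alpha_kV^*$, and in particular $V^*\ge4/5$. Compute $V\in[V^*-\eps/10,\,V^*]$. Then $V\ge7/10$, so
\[
V\le\OPT\le\alpha_kV+\eps/8\le(\alpha_k+\eps)V.
\]

(b) Let $T$ be a constant. A cutting of $\Pi$ as in Lemma~\ref{lem:cut}(b) is determined by the lengths of its segments. There are at most $(T+k)^{k(kd/T+1)}$ such cuttings, which is $O(2^{\delta d/2})$ when $T$ is large enough.

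The system of each cutting is simple, so Lemma~\ref{lem:round} applies. Convert each resulting assignment into a permutation by Lemmas~\ref{lem:cut}(a) and~\ref{lem:align}, and return the cheapest one. The cutting that preserves the optimum yields cost at most $(\alpha_k+\eps)\OPT$.
\end{proof}

\section{Conclusion}

For each $k$, one integrality gap $\alpha_k$ governs both the hardness and the algorithms in this paper. It is the exact threshold for anchored instances of bounded width, and it is attainable on all instances in subexponential time. Every finite window system with a large gap now gives a hardness result directly, whatever the domains of its variables.

The main remaining question is whether $\alpha_k+\eps$ can be attained in polynomial time on all instances. Our algorithm pays for guessing the cuts. If the cuts became variables instead, one choice could govern a long stretch that contains a hard instance of its own. We do not know whether such nested instances have a higher threshold. It would also be interesting to compute $\alpha_4$ and $\sup_k\alpha_k$, and to decide whether Ulam center has the same threshold as Ulam median.

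\appendix

\section{Degree Reduction}\label{app:degree}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Put $\lambda=\eta/(k^2\sqrt q)$. There is a constant $D$ such that, on any number of vertices, one can construct in polynomial time a $D$-regular multigraph whose nontrivial normalized eigenvalues have absolute value at most $\lambda$. One takes a power of an explicit expander; see~\cite{HLW06}. For each variable $u$, place such a graph $G_u$ on the set $E_u$ of constraints that contain $u$.

The variables of $J'$ are the pairs $(u,e)$ with $e\in E_u$. The pair $(u,e)$ has the window of $u$. Let $e$ be a constraint with variables $u_1,\dots,u_t$, where $t\le k$. For each $(b_1,\dots,b_k)\in[D]^k$, create a copy of $e$ in which $u_j$ is replaced by $(u_j,e_j)$, where $e_j$ is the $b_j$th neighbour of $e$ in $G_{u_j}$. Every new variable occurs in $D\cdot D^{k-1}=D^k$ constraints. Giving all pairs $(u,e)$ the state of $u$ shows that $\opt(J')\le D^k\opt(J)$.

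Conversely, fix an assignment to $J'$. Let $p_u$ be the distribution of the state of $(u,e')$ for a uniform $e'\in E_u$. Let $p_{u,e}$ be its distribution for a uniform neighbour $e'$ of $e$ in $G_u$. Applying the eigenvalue bound to the indicator function of each state gives
\[
\sum_{e\in E_u}\|p_{u,e}-p_u\|_2^2\le\lambda^2|E_u|.
\]
By Cauchy--Schwarz, $\sum_{e\in E_u}\|p_{u,e}-p_u\|_1\le\lambda\sqrt q\,|E_u|$.

The average cost of the copies of $e$ equals the expected cost of $e$ when its variables are drawn independently from the distributions $p_{u,e}$. Replacing these distributions by the $p_u$ changes the expectation by at most $k\sum_{u\in e}\|p_{u,e}-p_u\|_1$. Since $\sum_u|E_u|\le kN$, the total change over all constraints is at most $k^2\lambda\sqrt q\,N=\eta N$.

Drawing every variable $u$ independently from $p_u$ has expected cost at least $\opt(J)$. The given assignment therefore costs at least $D^k(\opt(J)-\eta N)$.
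\end{proof}

\end{document}
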